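\documentclass{article}
\usepackage{amsmath,amssymb}

\title{Second order specializations of Appell's functions\\ from one homogeneous system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sol}[3]{H\!\left(\left.\genfrac{}{}{0pt}{}{#1}{#2}\,\right|\,#3\right)}
\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\p}{\partial}

\begin{document}
\maketitle

\begin{abstract}
Vid\=unas determined the curves and parameters for which the systems of Appell's functions $F_2$, $F_3$, $F_4$ restrict to an ordinary equation of order 2, and he identified these equations as pull-backs of Euler's hypergeometric equation. This paper gives one short proof for all three functions. In homogeneous coordinates they satisfy a common system, and the classification follows from the product rule and an orthogonality argument in $\mathbb C^3$. A single substitution then produces Euler's equation in every case.
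\end{abstract}

\section{Introduction}

The three Appell series with differential systems of rank 4 are
\begin{align*}
F_2&=\sum_{j,k\ge0}\frac{(a)_{j+k}(b_1)_j(b_2)_k}{(c_1)_j(c_2)_k\,j!\,k!}\,x^jy^k,\\
F_3&=\sum_{j,k\ge0}\frac{(a_1)_j(a_2)_k(b_1)_j(b_2)_k}{(c)_{j+k}\,j!\,k!}\,x^jy^k,\\
F_4&=\sum_{j,k\ge0}\frac{(a)_{j+k}(b)_{j+k}}{(c_1)_j(c_2)_k\,j!\,k!}\,x^jy^k.
\end{align*}
Each system consists of two second order equations $P_1F=P_2F=0$, recalled in Sections \ref{s:f2}--\ref{s:f4}. Their univariate model is Euler's equation for the Gauss function ${}_2F_1(A,B;C;z)$:
\begin{equation}\label{euler}
\big[\vartheta(\vartheta+C-1)-z(\vartheta+A)(\vartheta+B)\big]f=0,\qquad \vartheta=z\frac{d}{dz}.
\end{equation}
We write $\sol{A,\,B}{C}{z}$ for its space of local solutions. The same symbol with five parameters refers to the ${}_3F_2$ equation (\ref{third}). The problem is the following.
\begin{quote}
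On which curves, and for which parameters, does an Appell system imply an ordinary equation of order 2? How is that equation related to (\ref{euler})?
\end{quote}
The answer is the main result of Vid\=unas \cite[Theorems 2.2--2.4, 3.1, 4.1]{V}. We prove it as Theorems \ref{t:f2}, \ref{t:f3} and \ref{t:f4}, for all complex parameters and without assuming that the ordinary equation is Fuchsian. After each of these theorems we also treat the singular curves of the system. The supplementary results of \cite{V} on $F_1$, on third order equations for $F_4$ and on dihedral functions are not discussed.

The proof in \cite{V} handles $F_2$ and $F_4$ separately. Each time, a quadratic differential form is factored by parametrizing a surface, and the resulting differential equations are integrated to find the candidate curves. For $F_2$, the pull-back coverings are then inferred from local exponents and confirmed by computation. The present proof replaces this work by three observations:
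\begin{itemize}
\item All three systems are instances of one system for a homogeneous function of three variables.
\item A combination of its equations that restricts to a non-singular curve must have constant multipliers, up to a common factor. These multipliers give the equation of the curve, with no integration.
\item The restricted operator can be evaluated on functions of only two of the three variables, and there it is visibly (\ref{euler}).
\end{itemize}
Several ingredients are borrowed. Additional variables were used to relate Appell's functions to wave equations by Kalnins, Manocha and Miller \cite{KMM}. Our form of the $F_4$ system is familiar from conformal field theory \cite{BMS,CDMS}. The fact that a wave operator acts along its light cone for one special degree of homogeneity goes back to Dirac \cite{Dirac}; see also \cite{East}. The contribution here is the converse argument, which forces the curve, and its simultaneous application to the three systems. Other related work is reviewed in the Appendix.

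A {\em curve} will be a small smooth holomorphic arc $t\mapsto(x(t),y(t))$, which we shrink freely. An {\em operator along the curve} is a finite sum $\sum\alpha_{jk}(t)\,\p_x^j\p_y^k$. By the chain rule, an ordinary differential operator in $t$ is such a sum. The next notion is that of \cite[Definition 1.1]{V}.

\begin{definition}\label{d:full}\rm
An ordinary equation {\em follows fully} from the system if its operator is obtained from an element of the left ideal generated by $P_1,P_2$ by restricting the coefficients to the curve.
\end{definition}

Equations are taken up to a non-zero factor. We allow holomorphic coefficients in the ideal. This only strengthens the necessity statements, and rational coefficients will suffice in the cases that occur.

Call an operator along the curve {\em tangential} if it annihilates every function that vanishes on the curve. The tangential operators are exactly the ordinary ones. To see this, take coordinates $(t,r)$ in which the curve is $r=0$, and test on the functions $r^k\varphi(t)$ with $k\ge1$. Both notions just introduced are unaffected by coordinate changes and by multiplying the unknown by a non-vanishing function.

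We need the classical fact that the systems have rank 4 \cite{AK}, in the following form. Near a point outside the singular locus, the solutions form a 4-dimensional space, and each is determined by its derivatives of order $\le2$ at that point.

\begin{theorem}\label{t:crit}
On a curve outside the singular locus, the second order equations that follow fully are given exactly by the non-zero tangential combinations $\alpha(t)P_1+\beta(t)P_2$.
\end{theorem}
\proof At each point, the 2-jets of solutions fill a subspace of dimension 4 in a space of dimension 6. The second order parts of $P_1,P_2$ are linearly independent by inspection, so $P_1,P_2$ span the linear forms that vanish on this subspace. A second order equation that follows fully is such a form. Conversely, a non-zero tangential combination is an ordinary operator, and its order is 2 by the same independence.\qed

\section{The common system}

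Let $U(X_1,X_2,X_3)$ be homogeneous of degree $-m$, and put $\p_i=\p/\p X_i$. For constants $p_1,p_2,p_3,e_1,e_2$ and $e_3=0$, consider the system
\begin{equation}\label{system}
L_1U=L_2U=L_3U,\qquad L_i=\p_i^2+\frac{p_i\,\p_i+e_i\,\p_3}{X_i}.
\end{equation}
Take a curve in $\mathbb P^2$ on which the coefficients are finite, and lift it to $X(t)\in\mathbb C^3$. The line $X_3=0$ is admitted when $p_3=0$. The non-zero combinations of the equations along the curve are
\[
L_\lambda=\lambda_1L_1+\lambda_2L_2+\lambda_3L_3,\qquad \lambda_1+\lambda_2+\lambda_3=0,\qquad \lambda=\lambda(t)\ne0.
\]

Let $q=0$ be a local equation of the curve, with $q$ homogeneous of degree $k$ and with gradient $n=(n_1,n_2,n_3)\neq0$. The functions $U$ that vanish on the curve are the products $qg$ with $g$ homogeneous of degree $-m-k$. On the curve, the product rule gives
\[
L_\lambda(qg)=2\sum\lambda_in_i\,\p_ig+(L_\lambda q)\,g.
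\]
The value and gradient of $g$ at a point are constrained only by the homogeneity relation $\sum X_i\,\p_ig+(m+k)g=0$. Hence $L_\lambda$ is tangential if and only if, for some $\rho(t)$,
\begin{equation}\label{key}
\lambda_in_i=\rho X_i\quad(i=1,2,3),\qquad\quad L_\lambda q=2\rho\,(m+k).
\end{equation}

\begin{theorem}\label{t:main}
Suppose that the curve avoids the lines $X_1=0$, $X_2=0$ and $X_1\pm X_2\pm X_3=0$. Then $L_\lambda$ is tangential if and only if $e_1=e_2=0$ and, after $\lambda$ is rescaled, one of the following holds:
\begin{itemize}
\item the curve lies on $X_3=0$, and $\lambda=(1,-1,0)$;
\item the $\lambda_i$ are non-zero constants, $p_1+p_2+p_3=2m+1$, and the curve lies on the conic
\begin{equation}\label{conic}
\frac{X_1^2}{\lambda_1}+\frac{X_2^2}{\lambda_2}+\frac{X_3^2}{\lambda_3}=0.
\end{equation}
\end{itemize}
\end{theorem}
\proof For $q=X_3$, conditions (\ref{key}) say that $\rho=0$, $\lambda_3=0$ and $e_1/X_1=e_2/X_2$. Since $X_1/X_2$ varies, this is the first case.

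On any other curve we may assume $X_1X_2X_3\ne0$. We have $n\cdot X=0$ by homogeneity, and $n\cdot\dot X=0$, hence also $\dot n\cdot X=0$. At least two $\lambda_i$ are non-zero. If $\rho$ vanished, two $n_i$ would vanish, and so would the third by $n\cdot X=0$. We can therefore rescale $\lambda$ so that $X_i=\lambda_in_i$. Then
\[
\sum\lambda_in_i^2=n\cdot X=0,\qquad \sum\dot\lambda_in_i^2=n\cdot\dot X-\dot n\cdot X=0.
\]
Thus $\lambda$ and $\dot\lambda$ are both orthogonal to $(1,1,1)$ and to $(n_1^2,n_2^2,n_3^2)$. These two vectors are independent, since otherwise $n\cdot X=0$ would read $X_1\pm X_2\pm X_3=0$. So $\dot\lambda$ is proportional to $\lambda$, and the ratios of the $\lambda_i$ are constant. The relation $n\cdot X=0$ is now (\ref{conic}).

It remains to test (\ref{key}) with $\lambda$ constant and $q=\frac12\sum X_i^2/\lambda_i$. Here $n_i=X_i/\lambda_i$, so the first condition holds with $\rho=1$. The second reads
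\[
3+p_1+p_2+p_3+e_1\frac{n_3}{n_1}+e_2\frac{n_3}{n_2}=2m+4,
\]
that is,
\[
(p_1+p_2+p_3-2m-1)\,n_1n_2+e_1\,n_2n_3+e_2\,n_1n_3=0.
\]
A quadratic form in $X$ that vanishes on an arc of the irreducible conic (\ref{conic}) is a multiple of $q$. This form has no square terms, so it vanishes on the arc exactly when its three coefficients are zero.\qed

\begin{theorem}\label{t:euler}
In both cases of Theorem \ref{t:main}, choose $i\ne j$ with $\lambda_i\lambda_j\ne0$. The ordinary equation given by $L_\lambda$ has the solution space
\begin{equation}\label{space}
X_j^{-m}\,\sol{\frac m2,\ \frac{m+1-p_j}2}{\frac{p_i+1}2}{z},\qquad z=-\frac{\lambda_jX_i^2}{\lambda_iX_j^2}.
\end{equation}
\end{theorem}
\proof The function $z$ is not constant on the curve, so we use it as a coordinate. Since $L_\lambda$ is tangential, a function on the curve may be extended in any homogeneous way, and we take $U=X_j^{-m}f(z)$. As $e_1=e_2=0$, we have $L_l=X_l^{-2}\,X_l\p_l\,(X_l\p_l+p_l-1)$ for every $l$. The operator $X_l\p_l$ acts on $f$ as $2\vartheta$ if $l=i$, as $-2\vartheta-m$ if $l=j$, and as zero for the third index. Therefore
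\[
L_\lambda U=\frac{4\lambda_i}{X_i^2X_j^{m}}
\left[\vartheta\left(\vartheta+\tfrac{p_i-1}2\right)
-z\left(\vartheta+\tfrac m2\right)\left(\vartheta+\tfrac{m+1-p_j}2\right)\right]f,
\]
and the bracket is the operator in (\ref{euler}).\qed

What remains is to bring Appell's systems to the form (\ref{system}). Write $\theta_x=x\p_x$, $\theta_y=y\p_y$ and $\theta=\theta_x+\theta_y$. We homogenize by
\begin{equation}\label{homog}
U=w^{-a}F\Big(\frac uw,\frac vw\Big),\quad\mbox{so that}\quad
\p_uU=w^{-a-1}\p_xF,\quad \p_wU=-w^{-a-1}(\theta+a)F,
\end{equation}
and $u\p_u$ acts as $\theta_x$. In each system, $P_2$ is obtained from $P_1$ by interchanging $x,y$ and the indices $1,2$.

\section{Reductions of Appell's $F_2$ function}\label{s:f2}

For $F_2$ we have
\[
P_1=(\theta_x+c_1)\p_x-(\theta_x+b_1)(\theta+a),
\]
and the finite singular locus is $xy(1-x)(1-y)(1-x-y)=0$.

\begin{theorem}\label{t:f2}
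Outside the singular locus, a second order equation follows fully from the $F_2$ system exactly when $c_1=2b_1$, $c_2=2b_2$ and one of the following holds.
\begin{itemize}
\item The curve is $y=2-x$. The solution space is then
\[
(2-x)^{-a}\,\sol{\frac a2,\ \frac{a+1}2-b_2}{b_1+\frac12}{\frac{x^2}{(2-x)^2}}.
\]
\item We have $a=b_1+b_2-\frac12$ and, for a constant $s\ne0,1$, the curve is
\begin{equation}\label{param}
x=-\frac{4t}{(t-1)^2},\qquad y=\frac{(1-s)(st^2-1)}{s\,(t-1)^2}.
\end{equation}
The solution space is then $\displaystyle(1-t)^{2a}\,\sol{a,\ b_2}{b_1+\frac12}{st^2}$.
\end{itemize}
\end{theorem}
\proof Put $X=(u,\,v,\,u+v-2w)$, so that $\p_u=\p_1+\p_3$ and $\p_w=-2\p_3$. By (\ref{homog}),
\begin{align*}
w^{-a-1}P_1F&=\big[u\,\p_u(\p_u+\p_w)+c_1\p_u+b_1\p_w\big]U\\
&=\big[X_1(\p_1^2-\p_3^2)+c_1\p_1+(c_1-2b_1)\p_3\big]U.
\end{align*}
This is $X_1(L_1-L_3)U$, and likewise for $P_2$, with
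\[
m=a,\qquad (p_1,p_2,p_3)=(c_1,c_2,0),\qquad e_1=c_1-2b_1,\quad e_2=c_2-2b_2.
\]
At $w=1$ we have $X=(x,\,y,\,x+y-2)$. The six lines excluded in Theorem \ref{t:main} are the five singular lines and the line at infinity. So Theorems \ref{t:crit} and \ref{t:main} give the stated parameter conditions, for the line $y=2-x$ and for the conics (\ref{conic}) respectively. The first solution space is (\ref{space}) with $(i,j)=(1,2)$.

For a conic, we can scale $\lambda$ to $\big(4s,\,(1-s)^2,\,-(1+s)^2\big)$ with $s\ne0,\pm1$. The identity $4st^2+(1-st^2)^2=(1+st^2)^2$ parametrizes the conic as
\[
X_1:X_2:X_3\;=\;4st\,:\,(1-s)(1-st^2)\,:\,(1+s)(1+st^2),
\]
which is (\ref{param}). For $s=-1$ these formulas give the line $X_3=0$ and its vector $\lambda$. In (\ref{space}) we now have $z=-4st^2/(1-st^2)^2$, and $y^{-a}$ is a constant times $(1-t)^{2a}(1-st^2)^{-a}$. The classical quadratic transformation (\ref{quad}) rewrites this space in the stated form.\qed

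With $\tau=\frac{t+1}{t-1}$ and $\sigma=\frac{s+1}{s-1}$, the curve (\ref{param}) becomes $x=1-\tau^2$, $y=1-(\tau+\sigma)^2/(\sigma^2-1)$, which is the form used in \cite[Theorem 2.2]{V}. For $s=1$ it lies on the singular line $y=0$, and the stated solution space remains valid by continuity. When $e_1=e_2=0$, system (\ref{system}) is also an $F_4$ system; this is the known quadratic relation between $F_2$ and $F_4$ recalled in \cite[Section 4]{V}.

Up to symmetry there are three singular lines. They are the subject of \cite[Theorem 2.1]{V}.

\begin{theorem}\label{t:f2sing}
Let $E=a+b_2-c_2+1$. On the lines $y=0$, $y=1$ and $y=1-x$, equations with the following respective solution spaces follow fully:
\begin{gather*}
\sol{a,\,b_1}{c_1}{x},\qquad \sol{a,\,b_1,\,E-b_2}{c_1,\,E}{x},\\
(1-x)^{-a}\,\sol{a,\,c_1-b_1,\,E-b_2}{c_1,\,E}{\frac x{x-1}}.
\end{gather*}
\end{theorem}
\proof On $y=0$ use $P_1$. On $y=1$ we have $P_2=-(\theta_x+E)\theta_y-b_2(\theta_x+a)$, so
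\[
(\theta_x+E)P_1-(\theta_x+b_1)P_2=(\theta_x+E)(\theta_x+c_1)\p_x-(\theta_x+a)(\theta_x+b_1)(\theta_x+E-b_2).
\]
This has the form (\ref{third}). Finally, the reflection $X_1\mapsto-X_1$ changes the sign of $e_1$, that is, replaces $b_1$ by $c_1-b_1$. In affine terms it is the substitution $F(x,y)=(1-x)^{-a}\widetilde F\big(\frac x{x-1},\frac y{1-x}\big)$, which carries the third line to the second.\qed

\section{Reductions of Appell's $F_3$ function}

For $F_3$ we have
\[
P_1=(\theta+c)\p_x-(\theta_x+a_1)(\theta_x+b_1),
\]
and the finite singular locus is $xy(1-x)(1-y)(xy-x-y)=0$. As in \cite{V}, we pass to $F_2$ by the classical inversion. Put $\xi=1/x$, $\eta=1/y$ and $F=\xi^{b_1}\eta^{b_2}G(\xi,\eta)$. Then $\theta_x$ acts on $G$ as $-\theta_\xi-b_1$, and $-xP_1$ acts as the first operator of the $F_2$ system with
\begin{equation}\label{dict}
a=1+b_1+b_2-c,\qquad c_1=1+b_1-a_1,\qquad c_2=1+b_2-a_2.
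\end{equation}
The same holds for the second operators.

\begin{theorem}\label{t:f3}
Outside the singular locus, a second order equation follows fully from the $F_3$ system exactly when $a_1=1-b_1$, $a_2=1-b_2$ and one of the following holds.
\begin{itemize}
\item The curve is $y=x/(2x-1)$. The solution space is then
\[
(1-x)^{c-1}(1-2x)^{b_2}\,\sol{\frac{b_2-b_1+c}2,\ \frac{b_1+b_2+c-1}2}{c}{4x(1-x)}.
\]
\item We have $c=\frac32$, and $(1/x,1/y)$ runs over a curve $(\ref{param})$. The solution space is then
\[
\frac{t^{b_1}}{1-t}\,\sol{1-b_2,\ b_2}{b_1+\frac12}{\frac{st^2}{st^2-1}}.
\]
\end{itemize}
\end{theorem}
\proof The cases are those of Theorem \ref{t:f2} under (\ref{dict}). Multiply its solution spaces by $\xi^{b_1}\eta^{b_2}$, taking the first one in the form (\ref{space}) with $(i,j)=(2,1)$. This gives
\begin{gather*}
x^{1-c}(1-2x)^{b_2}\,\sol{\frac a2,\ \frac{a+1}2-b_1}{b_2+\frac12}{(1-2x)^2},\\
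\frac{t^{b_1}(1-st^2)^{b_2}}{1-t}\,\sol{a,\ b_2}{b_1+\frac12}{st^2}.
\end{gather*}
Apply (\ref{kummer}) to the first space and (\ref{pfaff}) to the second.\qed

The list in \cite[Theorem 3.1]{V} also contains the singular curves. On $y=0$, the operator $P_1$ gives $\sol{a_1,\,b_1}{c}{x}$. For $y=1$ and $y=x/(x-1)$, transfer the last two spaces of Theorem \ref{t:f2sing} and apply (\ref{invert}) with $A=b_1$ and $A=E-b_2$ respectively. The results are
\begin{gather*}
\sol{a_1,\ b_1,\ c-a_2-b_2}{c-a_2,\ c-b_2}{x},\\
x^{1-c}(1-x)^{a_2}\,\sol{1+a_1+a_2-c,\ 1+b_1+a_2-c,\ 1-b_2}{1+a_1+a_2+b_1-c,\ 1+a_2-b_2}{1-x}.
\end{gather*}

\section{Reductions of Appell's $F_4$ function}\label{s:f4}

For $F_4$ we have
\[
P_1=(\theta_x+c_1)\p_x-(\theta+a)(\theta+b).
\]
The finite singular locus consists of the axes and the conic $x=t^2$, $y=(1-t)^2$.

\begin{theorem}\label{t:f4}
Outside the singular locus, a second order equation follows fully from the $F_4$ system exactly when $c_1+c_2=a+b+1$ and the curve is $x=st$, $y=(1-s)(1-t)$ for a constant $s\ne0,1$. The solution space is then $\sol{a,\,b}{c_1}{t}$.
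\end{theorem}
\proof Put $(u,v,w)=(X_1^2,X_2^2,X_3^2)$. By (\ref{homog}),
\[
w^{-a-1}P_1F=\big[(u\p_u+c_1)\p_u-(w\p_w+a-b+1)\p_w\big]U=\tfrac14(L_1-L_3)U,
\]
and likewise for $P_2$, with
\[
m=2a,\qquad (p_1,p_2,p_3)=(2c_1-1,\ 2c_2-1,\ 2a-2b+1),\qquad e_1=e_2=0.
\]
The change of variables is locally invertible off the coordinate lines, and the singular conic lifts to the lines $X_1\pm X_2\pm X_3=0$. Apply Theorems \ref{t:crit} and \ref{t:main}. The line $X_3=0$ is at infinity, so only the second case occurs, and its condition is $c_1+c_2=a+b+1$. For $\lambda=(s,1-s,-1)$, equation (\ref{conic}) is $x/s+y/(1-s)=1$. Formula (\ref{space}) with $(i,j)=(1,3)$ gives the solution space, with $z=x/s=t$.\qed

Since $s$ and $t$ enter symmetrically, every solution satisfies Euler's equation in both. This is Bailey's separation of variables \cite{Bailey}. The singular conic is covered by the same test (\ref{key}).

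\begin{theorem}\label{t:f4sing}
On the conic $x=t^2$, $y=(1-t)^2$, a second order equation follows from $P_1,P_2$ without differentiation exactly when $c_1+c_2=a+b+\frac32$. Its solution space is $\sol{2a,\,2b}{2c_1-1}{t}$.
\end{theorem}
\proof Take $X=(t,1-t,-1)$ and $q=X_1+X_2+X_3$. Conditions (\ref{key}) say that $\lambda=\rho X$ and $p_1+p_2+p_3=2m+2$, which is the stated relation. For $\lambda=X$ and $U=X_3^{-m}f(z)$ with $z=-X_1/X_3=t$, we find as in Theorem \ref{t:euler} that
\[
L_\lambda U=X_1^{-1}X_3^{-m}\big[\vartheta(\vartheta+p_1-1)-z(\vartheta+m)(\vartheta+m+1-p_3)\big]f.
\]
Here $m=2a$, $m+1-p_3=2b$ and $p_1=2c_1-1$.\qed

The words ``without differentiation'' describe the equations examined in the proof of \cite[Theorem 4.2]{V}. They are absent from its statement, although the introduction of \cite{V} sets aside reductions caused by factorization. The following example, which is not used elsewhere, shows that some such qualification is necessary on this curve.

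Let $c_1=c_2=\frac12$ and $b=-a-\frac32$, so that $p_1=p_2=0$ and $p_3=2m+4$. In the coordinates $X_1,X_2,q$, with $r=X_1+X_2$, we have
\begin{gather*}
X_1(L_1-L_3)+X_2(L_2-L_3)=X_1\p_1^2+X_2\p_2^2+\Big(2X_1\p_1+2X_2\p_2+\frac{p_3r}{r-q}\Big)\p_q,\\
L_1-L_2=(\p_1-\p_2)(\p_1+\p_2+2\p_q).
\end{gather*}
Insert $U=r^{-m}f(t)+q\,r^{-m-1}g(t)+O(q^2)$, where $t=X_1/r$. The coefficients of $q^0$ and $q^1$ in the first equation give
\[
t(1-t)f''+m(m+1)f+2g=0,\qquad t(1-t)g''+(m+2)(m+3)g=0;
\]
the $q^2$ term of $U$ drops out because $p_3=2m+4$. Eliminate $g$ by the left relation, and put $K=(1-2t)f'-t(1-t)f''-m(m+3)f$. The right relation becomes $\big(t(1-t)K'\big)'+(m+1)(m+2)K=0$, while $L_1-L_2$ gives $K'=0$. So for $m\ne-1,-2$ the second order equation $K=0$ follows fully, although $c_1+c_2=a+b+\frac52$.

\section{Appendix}

We list the classical univariate formulas used above and comment on the literature. The equation for ${}_3F_2(A,B,C;D,E;z)$ is
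\begin{equation}\label{third}
\Big[(\vartheta+D)(\vartheta+E)\frac d{dz}-(\vartheta+A)(\vartheta+B)(\vartheta+C)\Big]f=0.
\end{equation}
The following transformations served only to put the answers in the form chosen in \cite{V}:
\begin{align}
\sol{A,\,B}{C}{z}&=(1-z)^{C-A-B}\,\sol{C-A,\ C-B}{C-A-B+1}{1-z},\label{kummer}\\
\sol{A,\,B}{C}{z}&=(1-z)^{-B}\,\sol{C-A,\ B}{C}{\frac z{z-1}},\label{pfaff}\\
\sol{A,\,B}{A-B+1}{z}&=(1-z)^{-A}\,\sol{\frac A2,\ \frac{A+1}2-B}{A-B+1}{\frac{-4z}{(1-z)^2}},\label{quad}\\
\sol{A,\,B,\,C}{D,\,E}{\frac1z}&=z^{A}\,\sol{A,\ A+1-D,\ A+1-E}{A+1-B,\ A+1-C}{z}.\label{invert}
\end{align}
The first three are in \cite[Sections 2.9, 2.11]{Erd}, and the last follows by substitution in (\ref{third}). As identities of solution spaces they hold for all parameters, because the coefficients of the monic equations are polynomial in the parameters.

For $F_2$ and $F_4$, the conditions $e_1=e_2=0$ and $p_1+p_2+p_3=2m+1$ are those found by Sasaki and Yoshida \cite{SY} for four independent solutions to satisfy a quadratic relation. Under them, Clingher, Doran and Malmendier \cite{CDM} factor the $F_2$ system by an explicit gauge transformation of Pfaffian systems, and Alim and La Mantia \cite{AL} apply that factorization to a Feynman integral. This gives another derivation of the second solution space in Theorem \ref{t:f2}. Verschoor \cite{Ver} finds similar factorizations for Horn's functions, and Ryan and Schultz \cite{RS} study the surfaces in $\mathbb P^3$ defined by $F_2$ and $F_4$. We know of no earlier proof that the list of curves is complete, other than the one in \cite{V}.

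\end{document}
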